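# The Price of Anarchy in Linear-Quadratic Differential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Başar and Zhu bounded the price of anarchy of feedback Nash equilibria in linear-quadratic differential games with a scalar state, leaving the vector case open. In this paper, we treat every state dimension and horizon. When noise enters through the actuators, the worst-case price of anarchy equals the largest ratio between the control authority of the group and that of one player; for $N$ identical actuators, it is $N$. For general noise, it is finite if and only if the noise and all actuators span the same subspace. In particular, it is unbounded for deterministic games with two players and two states. The upper bounds follow from a free-riding inequality, valid for arbitrary actuators: no equilibrium injects more damping than a social planner. The same inequality encloses the social cost of all stationary equilibria between the solutions of two ordinary Riccati equations.

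**Index Terms.** Differential games, Price of anarchy, Feedback Nash equilibrium, Riccati equations, Multi-agent control.

## I. Introduction

When several controllers act on one plant, as in interconnected power grids or teams of robots carrying a load, each is usually tuned to its owner's objective. The resulting loss is measured by the *price of anarchy* [1], the ratio between the total cost at the worst Nash equilibrium and the total cost under a social planner. This ratio is known exactly for many classes of static games, but not for linear-quadratic (LQ) differential games, the basic model of game-theoretic control.

Two obstacles stand in the way. The first concerns the standard static technique [2], which lets each player deviate to their part of the social optimum and sums the resulting inequalities. Under feedback, a deviation moves the state and the other players react, in a way that the equilibrium cost does not control. The second is that equilibria solve coupled Riccati equations, which may have many solutions and whose unknowns do not commute.

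Başar and Zhu [3] defined the price of anarchy for general differential games and overcame both obstacles for scalar LQ games, where the Riccati equations reduce to an eigenvalue problem. For vector states, we know of no general bound. The difference is not only technical. On a line, all players push toward the origin. In the plane, they can also spend effort pushing against each other.

In this paper, we determine when this conflict is bounded. We charge it to a fictitious state covariance, built from a Kalman filter and the equilibrium cost-to-go. Measured with this covariance, the conflict at each actuator never exceeds the cost that noise at that actuator imposes on the other players. This yields an inequality with no dependence on the dimension or the horizon.

### Contributions

Our contributions are fourfold.

1. *Free riding.* In every game, the total damping at every feedback equilibrium is at most that of the planner (Theorem 1).
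2. *Matched noise.* When noise enters through the actuators, we find the worst-case price of anarchy exactly (Theorem 3). With identical actuators and an infinite horizon, we show that selfish players do at least as well as a planner restricted to one actuator (Theorem 4).
3. *Unmatched noise.* We characterize the actuators and noise covariances for which the worst case is finite (Theorem 6). This settles the deterministic setting of [3] in every dimension (Corollary 7).
4. *Certificates.* For a given game, we bound the cost of all stationary equilibria from all initial states, without computing any of them (Proposition 8).

### Related work

The closest work is [3]. For a scalar plant with drift $a>0$ and $s_i=b_i^2/r_i$, its Corollary 1 bounds the price of anarchy by
$$\Big(1+\frac{N-1+\max_i s_iq_i}{2a}\Big)\frac{\sum_i s_i}{\min_i s_i}.$$
For equal welfare weights, our results remove the first factor, show that the second is exact, and identify its counterpart in higher dimensions.

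Efficiency has also been studied in linear-state games [4], mean field games [5], [6], and Markov games with decoupled dynamics [7]. For vector LQ games, [8] bounds the loss of guaranteed-cost equilibria in terms of their prescribed cost levels. Recent estimates on the Nash Riccati system assume nearly block-diagonal state costs [9], or mean-field scaling and monotonicity [10]. We need no weak coupling or monotonicity. The observation that feedback aggravates free riding is due to Fershtman and Nitzan [11], in a scalar model.

Our proofs use several classical ideas. These are the duality between control and filtering, with its log-determinant formulas [12]; Kalman's return-difference identity [13], whose player-by-player form appears in [14]; regulators with a prescribed degree of stability [15]; and comparison for Riccati inequalities [16].

### Notation

We write $M\succeq0$ ($M\succ0$) for a positive semidefinite (definite) matrix, $\operatorname{im}M$ for its range, and $M^*$ for its conjugate transpose. The matrices $P,Q,F,S$ denote the sums of $P_i,Q_i,F_i,S_i$ over the players. Given a horizon $T$, we set $\langle f\rangle=\int_0^Tf(t)\,dt$ if $T<\infty$, and $\langle f\rangle=f$ for constant $f$ if $T=\infty$.

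## II. Dynamics, costs, and the price of anarchy

We consider $N\ge2$ players who steer a state $x_t\in\mathbb R^n$ according to
$$dx_t=\Big(Ax_t+\sum_{i=1}^NB_iu_i\Big)dt+dw_t,\qquad x_0=0,\tag{1}$$
where $w$ is a Brownian motion with covariance $Wt$. For $T<\infty$, player $i$ minimizes
$$J_i=\mathbb E\Big[x_T^\top F_ix_T+\int_0^T\big(x_t^\top Q_ix_t+u_i^\top R_iu_i\big)dt\Big].\tag{2}$$
For $T=\infty$, player $i$ minimizes the long-run average of the running cost. The following assumption is in force throughout.

**Assumption 1 (standard data).** We have $B_i\ne0$, $R_i\succ0$, and $0\ne W\succeq0$. If $T<\infty$, then $Q_i,F_i\succeq0$. If $T=\infty$, then $Q_i\succ0$.

We call $S_i=B_iR_i^{-1}B_i^\top$ the *control authority* of player $i$.

**Definition 1 (feedback Nash equilibrium).** An equilibrium is a profile $u_i=-R_i^{-1}B_i^\top P_ix$, where the symmetric matrices $P_i$ solve
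$$-\dot P_i=A_{\rm cl}^\top P_i+P_iA_{\rm cl}+Q_i+P_iS_iP_i,\qquad A_{\rm cl}=A-\sum_jS_jP_j.\tag{3}$$
For $T<\infty$, we require $P_i(T)=F_i$. For $T=\infty$, we require that the $P_i$ be constant and $A_{\rm cl}$ be Hurwitz.

This is the standard characterization of linear feedback Nash equilibria [17, Ch. 6], [18, Ch. 8], and the notion used in [3]. Since (3) is a Lyapunov equation for $P_i$, we have $P_i\succeq0$. A finite-horizon game has at most one equilibrium, by uniqueness for ordinary differential equations. Our upper bounds apply to every equilibrium that exists.

The planner minimizes $\sum_iJ_i$ by solving
$$-\dot\Pi=A^\top\Pi+\Pi A+Q-\Pi S\Pi,\tag{4}$$
with $\Pi(T)=F$ if $T<\infty$, and with the constant stabilizing solution if $T=\infty$. The social costs at equilibrium and under the planner are
$$J_{\rm eq}=\langle\operatorname{tr}WP\rangle,\qquad J_{\rm opt}=\langle\operatorname{tr}W\Pi\rangle.\tag{5}$$
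For $T=\infty$, these are also the expected total costs of the noise-free game started from a state with $\mathbb E[x_0x_0^\top]=W$. Thus, $W=x_0x_0^\top$ recovers the deterministic setting of [3].

**Definition 2 (worst-case price of anarchy).** Fix the actuators $(B_i,R_i)$, the covariance $W$, and the horizon $T$. Then $\rho_T(W)$ is the smallest constant such that $J_{\rm eq}\le\rho_T(W)J_{\rm opt}$ for all $A,Q_i,F_i$ and all equilibria. If there is no such constant, $\rho_T(W)=\infty$.

**Remark 1 (welfare weights).** Multiplying $J_i$ by $\mu_i>0$ leaves the equilibrium policies unchanged and replaces $(S_i,Q_i,F_i,P_i)$ by $(S_i/\mu_i,\mu_iQ_i,\mu_iF_i,\mu_iP_i)$. Hence, our results also cover every weighted social cost $\sum_i\mu_iJ_i$.

**Example 1 (motivating).** Take $N=n=2$, $A=\operatorname{diag}(1,0)$, $B_i=R_i=I$, $Q_i=0$, and $F_i=p_ip_i^\top$ with $p_{1,2}=(\sqrt3/2,\pm1/2)^\top$. The constant matrices $P_i=F_i$ solve (3) with $A_{\rm cl}=-I/2$. At the state $(0,1)^\top$, the inputs are $-(\pm\sqrt3/4,1/4)^\top$. Their first components cancel, so three quarters of the effort is wasted. Without noise, the equilibrium costs $1/2$ from this state, while the planner pays $1/(2+2T)$. The ratio $1+T$ is unbounded.

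## III. The matched setting: free riding and the exact price of anarchy

We say that the noise is *matched* if $W$ is a positive multiple of $S$. This is the case when each input $u_i$ is corrupted by independent white noise with intensity $R_i^{-1}$.

### A. Free riding

We begin with an inequality that holds for all actuators.

**Theorem 1 (free-riding inequality).** *Let $\bar Q\succeq Q_i$ for all $i$ and, if $T<\infty$, let $\bar F\succeq F_i$ for all $i$. Let $\bar\Pi$ solve (4) with $(\bar Q,\bar F)$ in place of $(Q,F)$. Then every equilibrium satisfies*
$$\sum_{i=1}^N\langle\operatorname{tr}S_iP_i\rangle\le\langle\operatorname{tr}S\bar\Pi\rangle.\tag{6}$$
*In particular, (6) holds with $\bar\Pi=\Pi$.*

The left-hand side of (6) equals $\langle\operatorname{tr}(A-A_{\rm cl})\rangle$, the total damping that the players inject. For $T=\infty$, the theorem says that the sum of the equilibrium poles never lies to the left of the sum of the planner's poles. By Remark 1, this is true for all welfare weights at once. The freedom in $\bar Q$ is useful when the state is a public good.

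**Corollary 2 (shared state cost).** *Let the noise be matched, and let $Q_i=\bar Q$ and $F_i=\bar F$ for all $i$. At every equilibrium, the shared state cost is at most the minimum, over all controls, of the shared state cost plus the total control cost of the $N$ players.*

### B. The exact price of anarchy

Define the *authority ratio*
$$\kappa=\inf\{k>0:\ S\preceq kS_i\ \text{ for all } i\}.\tag{7}$$
It is finite exactly when all $B_i$ have the same range. Summing over $i$ shows that $\kappa\ge N$, with equality exactly when all $S_i$ coincide.

**Theorem 3 (price of anarchy under matched noise).** *If the noise is matched, then $\rho_T(W)=\kappa$ for every $n$ and every $T\in(0,\infty]$.*

In words, the worst outcome is that the least capable player is left to do all the work. The conflict of Example 1 cannot raise the ratio any further. For finite $T$, the lower bound is approached by games with a unique equilibrium, so it cannot be avoided by equilibrium selection.

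For identical actuators, the bound can be refined game by game.

**Theorem 4 (identical actuators).** *Let $T=\infty$ and $S_i=S_0$ for all $i$. Let $\Pi_1$ be the stabilizing solution of $A^\top\Pi_1+\Pi_1A+Q-\Pi_1S_0\Pi_1=0$. Then every equilibrium satisfies*
$$\operatorname{tr}S_0P\le\operatorname{tr}S_0\Pi_1.$$

Here, $\Pi_1$ is the cost matrix of a planner who may use only one of the $N$ actuators. Under matched noise, selfishness thus forfeits at most the benefit of sharing the effort.

The theorem also compares information structures. The open-loop Nash Riccati equations read $A^\top M_i+M_iA+Q_i-M_iS_0\sum_jM_j=0$. Summing them shows that any stabilizing solution has $\sum_iM_i=\Pi_1$. Hence, feedback play never injects more damping than such an open-loop equilibrium, a multidimensional counterpart of the effect found in [11].

**Corollary 5 (integrators).** *In the setting of Theorem 4, let $A=0$ and let the noise be matched. Then $J_{\rm eq}\le\sqrt N\,J_{\rm opt}$, and $\sqrt N$ cannot be improved.*

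## IV. The unmatched setting: a dichotomy and a certificate

We now allow an arbitrary covariance $W$.

**Theorem 6 (dichotomy).** *For every $T\in(0,\infty]$, the following hold.*

*(a) $\rho_T(W)<\infty$ if and only if $\operatorname{im}W=\operatorname{im}B_1=\dots=\operatorname{im}B_N$.*

*(b) In that case, let $\omega$ be the smallest ratio $\beta/\alpha$ with $\alpha>0$ and $\alpha S\preceq W\preceq\beta S$. Then $\kappa\le\rho_T(W)\le\kappa\omega$.*

*(c) If, in addition, all $S_i$ coincide, then $N(\omega+3)/4\le\rho_T(W)\le N\omega$.*

Part (a) includes a less intuitive failure: the worst case is infinite even when the noise acts on *fewer* directions than the players do. The reason is that the planner's cost can be concentrated on directions without noise, while the players fight over the noisy ones. Taking $W=x_0x_0^\top$ gives the following.

**Corollary 7 (deterministic games).** *Let $T=\infty$, remove the noise, and fix $x_0\ne0$. The worst-case price of anarchy is $\kappa$ if $\operatorname{im}B_i=\operatorname{span}\{x_0\}$ for all $i$, and is infinite otherwise. For $n=1$, it equals $\sum_iS_i/\min_iS_i$.*

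Outside this special case, a bound for a given initial state must therefore depend on the plant and the costs. Theorem 1 supplies one.

**Proposition 8 (certificate).** *Let $T=\infty$, $\kappa<\infty$, and $\tau=(\kappa-1)\operatorname{tr}S\Pi$. Suppose that $(A+\frac\tau2I,S)$ is stabilizable, as is the case when $(A,S)$ is controllable. Let $\Pi_\tau$ be the stabilizing solution of (4) with $A+\frac\tau2I$ in place of $A$. Then every equilibrium satisfies*
$$\Pi\preceq P\preceq\Pi_\tau.$$

The price of anarchy from any $x_0\neq0$ is thus at most $x_0^\top\Pi_\tau x_0/x_0^\top\Pi x_0$. Evaluating this bound takes two ordinary Riccati equations of order $n$, whatever the number of players or equilibria.

## V. A worked example

We return to Example 1, now with matched noise $W=I$. All quantities are available in closed form.

*Feedback play attains the bound.* Here, $\kappa=2$ and $J_{\rm eq}=2T$. Equation (4) splits into two scalar equations, which give
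$$J_{\rm opt}=\tfrac12\log\frac{3e^{2T}-1}{2}+\tfrac12\log(1+T).$$
The ratio is about $1.31$ at $T=1$ and $1.75$ at $T=10$, and it tends to $2$. The same game is thus unboundedly inefficient from one initial state and asymptotically extremal for Theorem 3.

*Open-loop play does not obey the bound.* Suppose instead that the inputs are processes adapted to the noise, which do not react to deviations. Let
$$-\dot M_i=A^\top M_i+M_i(A-M),\qquad M_i(T)=F_i,$$
where $M=M_1+M_2$ is the diagonal solution of the summed equation. Under $u_i=-M_ix$, the process $\xi_i=M_ix$ satisfies $d\xi_i=-A^\top\xi_i\,dt+M_i\,dw$ and $\xi_i(T)=F_ix_T$. These are the first-order conditions of convex problems, so the profile is an open-loop Nash equilibrium.

With $r=T-t$, we find $M_{22}=1/(2+r)$ and $(M_i)_{12}=\pm\frac{\sqrt3}{2}e^r/(2+r)$. The two state components are independent and centered, and the second has variance $t(2+r)/(2+T)$. The total effort is therefore at least
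$$\frac32\int_0^T\frac{t\,e^{2r}}{(2+r)(2+T)}\,dt\ \ge\ \frac{3(e^{2T}-1-2T)}{8(2+T)^2}.$$
Hence, Theorem 3 depends on feedback information. The ratio of feedback to open-loop cost, the *price of information* of [3], tends to zero in this example.

## VI. Conclusion

We determined the worst-case price of anarchy of LQ differential games under matched noise and characterized when it is finite in general. The upper bounds rest on the fact that selfish players never inject more damping than a planner. Our results concern linear feedback equilibria in continuous time, with each player paying only for their own input. For unmatched noise, the exact finite value remains open, although we locate it within a factor of four for identical actuators.

## VII. Proofs

Section VII-A proves the identity behind Theorem 1, and Section VII-B constructs the games behind the lower bounds on $\rho_T(W)$. Sections VII-C and VII-D derive the results.

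### A. A general log-determinant principle

Fix $T<\infty$ and $\bar Q,\bar F\succeq0$. Let $Z(t)\succeq0$ be the solution on $[0,T]$ of the Kalman–Bucy equation
$$\dot Z=AZ+ZA^\top+S-Z\bar QZ,\qquad Z(0)=0.\tag{8}$$

**Lemma 9 (cost of a perturbed Riccati equation).** *Let $C(t)$ be continuous and symmetric, and let $Y(t)\succeq0$ solve*
$$-\dot Y=A^\top Y+YA+\bar Q-YSY+C,\qquad Y(T)=\bar F.\tag{9}$$
*Let $\bar\Pi$ be the solution for $C=0$, and set $X=(I+ZY)^{-1}Z$. Then:*

*(a) $\langle\operatorname{tr}SY\rangle-\langle\operatorname{tr}S\bar\Pi\rangle=\langle\operatorname{tr}XC\rangle$.*

*(b) $EX(t)E\preceq E$ whenever $0\preceq E\preceq Y(t)$.*

*Proof.* (a) We have $\det(I+ZY)=\det(I+Z^{1/2}YZ^{1/2})\ge1$. By (8) and (9),
$$\tfrac{d}{dt}(ZY)=(AZY-ZYA)+(I+ZY)SY-Z\bar Q(I+ZY)-ZC.$$
Multiply on the left by $(I+ZY)^{-1}$ and take traces. The first term drops out because $ZY$ commutes with $(I+ZY)^{-1}$. Thus,
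$$\tfrac{d}{dt}\log\det(I+ZY)=\operatorname{tr}SY-\operatorname{tr}Z\bar Q-\operatorname{tr}XC.$$
Integrating gives
$$\langle\operatorname{tr}SY\rangle-\langle\operatorname{tr}XC\rangle=\log\det(I+Z(T)\bar F)+\langle\operatorname{tr}Z\bar Q\rangle.$$
The right-hand side does not depend on $C$. Subtracting the same identity for $\bar\Pi$ proves (a).

(b) Since inversion reverses the semidefinite order,
$$X=Z^{1/2}(I+Z^{1/2}YZ^{1/2})^{-1}Z^{1/2}\preceq Z^{1/2}(I+Z^{1/2}EZ^{1/2})^{-1}Z^{1/2}.$$
With $D=Z^{1/2}E^{1/2}$, this gives $E^{1/2}XE^{1/2}\preceq D^\top(I+DD^\top)^{-1}D\preceq I$. Multiply on both sides by $E^{1/2}$. ∎

We pass between horizons with the following consequence of Itô's formula. Suppose that a constant feedback has Hurwitz closed loop $A_0$ and stationary cost matrix $Y_0$. On $[0,T]$, with terminal weight $F_0$, its cost is
$$T\operatorname{tr}WY_0+\mathbb E\big[x_T^\top(F_0-Y_0)x_T\big],\quad\text{where}\quad\mathbb E|x_T|^2\le\int_0^\infty\operatorname{tr}\big(e^{A_0t}We^{A_0^\top t}\big)dt.\tag{10}$$

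### B. A family of test games

**Lemma 10 (test games).** *Let each $p_i\in\mathbb R^n$ either be zero or satisfy $p_i^\top S_ip_i=1$. Set $P_i=p_ip_i^\top$ and $A=-\frac12I+\sum_iS_iP_i$. Suppose that $A^\top y=ay$ with $a>0$ and $y^\top Sy>0$, and that the other $n-1$ eigenvalues of $A$ have negative real parts. If $T\in(0,\infty]$ and $\rho=\rho_T(W)$ is finite, then*
$$\sum_ip_i^\top Wp_i\le2a\rho\,\frac{y^\top Wy}{y^\top Sy}.\tag{11}$$

*Proof.* We divide the proof into three steps.

*Step 1: a cooperative feedback.* Let $\Pi_0=2a\,yy^\top/y^\top Sy$ and $A_0=A-S\Pi_0$. In a basis starting with $y$, the matrices $A^\top$ and $A_0^\top$ are block triangular and have the same lower diagonal block. The eigenvalue $a$ is replaced by $-a$, so $A_0$ is Hurwitz. Since $A^\top\Pi_0=a\Pi_0$ and $\Pi_0S\Pi_0=2a\Pi_0$,
$$A_0^\top\Pi_0+\Pi_0A_0+\Pi_0S\Pi_0=0.$$
Thus, without state costs, the feedback $u_i=-R_i^{-1}B_i^\top\Pi_0x$ has social cost matrix $\Pi_0$.

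*Step 2: infinite horizon.* Choose $\delta>0$ with $\delta S_i\prec I$ for all $i$. For $\varepsilon\in(0,1)$, set
$$P_i^\varepsilon=(1-\varepsilon)P_i+\varepsilon\delta I,\qquad Q_i^\varepsilon=P_i^\varepsilon-P_i^\varepsilon S_iP_i^\varepsilon,\qquad A^\varepsilon=-\tfrac12I+\sum_iS_iP_i^\varepsilon.$$
Since $P_iS_iP_i=P_i$,
$$Q_i^\varepsilon=\varepsilon\delta(I-\delta S_i)+\varepsilon(1-\varepsilon)(P_i-\delta I)S_i(P_i-\delta I)\succ0.$$
The matrices $P_i^\varepsilon$ solve (3) for the data $(A^\varepsilon,Q_i^\varepsilon)$, with $A_{\rm cl}=-I/2$. As $\varepsilon\to0$, we have $A^\varepsilon\to A$ and $Q_i^\varepsilon\to0$. So the feedback of Step 1 remains stabilizing for small $\varepsilon$, and its cost matrix $Y^\varepsilon$ tends to $\Pi_0$. For $T=\infty$, Definition 2 gives
$$\operatorname{tr}WP^\varepsilon\le\rho\operatorname{tr}WY^\varepsilon.\tag{12}$$
Letting $\varepsilon\to0$ proves (11).

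*Step 3: finite horizon.* For $\lambda>0$, consider the data $\lambda A^\varepsilon$, $\lambda^2Q_i^\varepsilon$, and $F_i=\lambda P_i^\varepsilon$. The constant matrices $\lambda P_i^\varepsilon$ solve (3), so $J_{\rm eq}=\lambda T\operatorname{tr}WP^\varepsilon$.

Multiply the feedback of Step 1 by $\lambda$. Its closed loop is $\lambda(A^\varepsilon-S\Pi_0)$ and its stationary cost matrix is $\lambda Y^\varepsilon$. In (10), we then have $\mathbb E|x_T|^2=O(1/\lambda)$, so $J_{\rm opt}\le\lambda T\operatorname{tr}WY^\varepsilon+O(1)$. Letting $\lambda\to\infty$ gives (12), and hence (11). ∎

We use the lemma in two ways. In both, assume $\rho=\rho_T(W)<\infty$.

*One active player.* Let $p_i=p$ with $p^\top S_ip=1$, and let the other vectors be zero. Then $A^\top+\frac12I=pp^\top S_i$, so the lemma applies with $a=\frac12$ and $y=p$. By homogeneity, $p^\top Sp\le\rho\,p^\top S_ip$ whenever $p^\top S_ip>0$ and $p^\top Wp>0$. Such vectors are dense, since $S_i\neq0$ and $W\ne0$. Thus, $S\preceq\rho S_i$ for every $i$, and
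$$\rho_T(W)\ge\kappa\qquad\text{for every }W\text{ and }T.\tag{13}$$

*Two active players.* Let $q_1,q_2$ satisfy $q_1^\top S_iq_2>0$ for $i=1,2$, and set
$$p_i=\frac{q_i}{(q_i^\top S_iq_i)^{1/2}},\qquad\theta_i=\Big(\frac{q_1^\top S_iq_2}{q_i^\top S_iq_i}\Big)^{1/2},\qquad y=\theta_1q_1+\theta_2q_2.$$
Let the other $p_i$ be zero. Then $A^\top+\frac12I=UV$, where $U=[\,q_1\ q_2\,]$ and $V$ has rows $q_i^\top S_i/q_i^\top S_iq_i$. The nonzero eigenvalues of $UV$, with multiplicity, are those of
$$VU=\begin{bmatrix}1&\theta_1^2\\ \theta_2^2&1\end{bmatrix}.$$
This matrix has eigenvalues $1\pm\theta_1\theta_2$, and the larger one has eigenvector $(\theta_1,\theta_2)^\top$. Hence, $A^\top y=(\frac12+\theta_1\theta_2)y$. Moreover, $Vy\ne0$, so $y^\top Sy>0$. If $\theta_1\theta_2>\frac12$, all other eigenvalues of $A$ are negative, and (11) reads
$$\sum_{i=1}^2\frac{q_i^\top Wq_i}{q_i^\top S_iq_i}\le\rho\,(1+2\theta_1\theta_2)\,\frac{y^\top Wy}{y^\top Sy}.\tag{14}$$

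### C. Proofs for the matched setting

*Proof of Theorem 1.* First, let $T<\infty$, and define $Y$ by
$$-\dot Y=A_{\rm cl}^\top Y+YA_{\rm cl}+\bar Q+\sum_jP_jS_jP_j,\qquad Y(T)=\bar F.$$
The difference $E_i=Y-P_i$ solves a Lyapunov equation with source $\bar Q-Q_i+\sum_{j\ne i}P_jS_jP_j\succeq0$ and terminal value $\bar F-F_i\succeq0$. Hence, $0\preceq E_i\preceq Y$. Substituting $A_{\rm cl}=A-\sum_jS_jP_j$ and completing the square shows that $Y$ solves (9) with
$$C=\sum_iE_iS_iE_i.\tag{15}$$
By Lemma 9(b),
$$\operatorname{tr}XC=\sum_i\operatorname{tr}(S_iE_iXE_i)\le\sum_i\operatorname{tr}S_iE_i=\operatorname{tr}SY-\sum_i\operatorname{tr}S_iP_i.$$
Integrating and applying Lemma 9(a) gives (6).

Now, let the horizon be infinite. The matrix $\bar\Pi$ exists because $\bar Q\succ0$ and the equilibrium stabilizes the plant. For any finite $T'$, the constant matrices $P_i$ form the equilibrium on $[0,T']$ with terminal weights $F_i=P_i$.

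Apply the finite-horizon result with $\bar F=P$. Its right-hand side is the optimal cost on $[0,T']$ under noise covariance $S$. We bound this by the cost of the stationary optimal feedback, using (10), to get
$$T'\sum_i\operatorname{tr}S_iP_i\le T'\operatorname{tr}S\bar\Pi+O(1).$$
Divide by $T'$ and let $T'\to\infty$. ∎

*Proof of Corollary 2.* We may take $W=S$. Let $\Gamma$ be the cost matrix of the shared state cost alone along the equilibrium. Then $\Gamma\preceq P_i$ for every $i$, so
$$\langle\operatorname{tr}S\Gamma\rangle=\sum_i\langle\operatorname{tr}S_i\Gamma\rangle\le\sum_i\langle\operatorname{tr}S_iP_i\rangle\le\langle\operatorname{tr}S\bar\Pi\rangle.\qquad∎$$

*Proof of Theorem 3.* The lower bound is (13). For the upper bound, let $\kappa<\infty$. By (7) and Theorem 1,
$$\langle\operatorname{tr}SP\rangle=\sum_i\langle\operatorname{tr}SP_i\rangle\le\kappa\sum_i\langle\operatorname{tr}S_iP_i\rangle\le\kappa\langle\operatorname{tr}S\Pi\rangle.\tag{16}$$
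Since $W$ is a multiple of $S$, this says $J_{\rm eq}\le\kappa J_{\rm opt}$. ∎

Theorem 4 requires a determinant inequality.

**Lemma 11 (determinant inequality for contractions).** *Let $\Theta_1,\dots,\Theta_N\in\mathbb C^{m\times m}$ satisfy $\Theta_j^*\Theta_j\preceq I$. Set $G_j=I-\Theta_j$ and $G=\sum_jG_j$. Let $\mathcal M$ be the block matrix with $\mathcal M_{jj}=I$ and $\mathcal M_{jk}=G_k$ for $j\ne k$. Then*
$$|\det\mathcal M|^2\le\det\Phi,\qquad\Phi=(I-G)^*(I-G)+\sum_j(I-\Theta_j^*\Theta_j).$$

*Proof.* By continuity, we may assume that all singular values of the $\Theta_j$ are below one. In a singular value decomposition of $\Theta_j$, replace each singular value $\sigma$ by $(\sigma+\zeta)/(1+\sigma\zeta)$. The resulting function $U_j(\zeta)$ is holomorphic near the closed unit disc and unitary on the unit circle, with $U_j(0)=\Theta_j$.

Let $f(\zeta_1,\dots,\zeta_N)$ be $\det\mathcal M$ with $U_j=U_j(\zeta_j)$ in place of $\Theta_j$. Take the $\zeta_j$ independent and uniform on the circle. Subharmonicity in each variable gives
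$$\log|\det\mathcal M|^2=\log|f(0)|^2\le\mathbb E\log|f(\zeta)|^2.$$
The matrix defining $f$ has blocks $\delta_{jk}U_k+(I-U_k)$. By the determinant lemma for low-rank updates and $U_k^{-1}=U_k^*$,
$$f(\zeta)=\prod_k\det U_k\cdot\det\Big(I+\sum_k(U_k^*-I)\Big).$$
Thus, $|f(\zeta)|=|\det\Lambda|$ with $\Lambda=I-\sum_k(I-U_k)$. Since the $U_k$ are independent with $\mathbb EU_k=\Theta_k$ and $U_k^*U_k=I$, we have $\mathbb E[\Lambda^*\Lambda]=\Phi$. Concavity of $\log\det$ gives $\mathbb E\log\det(\Lambda^*\Lambda)\le\log\det\Phi$. ∎

*Proof of Theorem 4.* Write $S_0=BB^\top$, $K_j=B^\top P_j$, $K=B^\top P$, and $L=B^\top\Pi_1$. Then $A_{\rm cl}=A-BK$. Define
$$H(s)=(sI-A_{\rm cl})^{-1}B,\qquad G_j=K_jH,\qquad\Theta_j=I-G_j,\qquad V=I+(L-K)H.$$

*Step 1: the players.* For imaginary $s$, equation (3) reads
$$(sI-A_{\rm cl})^*P_j+P_j(sI-A_{\rm cl})=Q_j+K_j^\top K_j.$$
Multiplying by $H^*$ on the left and by $H$ on the right gives $G_j+G_j^*=H^*Q_jH+G_j^*G_j$. Equivalently,
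$$I-\Theta_j^*\Theta_j=H^*Q_jH\succeq0.$$

*Step 2: the single-actuator planner.* The equation for $\Pi_1$ can be written as
$$A_{\rm cl}^\top\Pi_1+\Pi_1A_{\rm cl}+Q+K^\top K-(L-K)^\top(L-K)=0.$$
The same multiplication, with $G=KH$, gives
$$LH+(LH)^*=H^*QH+G^*G-(LH-G)^*(LH-G).$$
Hence, $V^*V=(I-G)^*(I-G)+H^*QH$ on the imaginary axis. By Step 1, this is the matrix $\Phi$ of Lemma 11. Therefore, $|\det\mathcal M(s)|\le|\det V(s)|$ for imaginary $s$.

*Step 3: comparison at infinity.* We have
$$\det V(s)=\frac{\det(sI-A+BL)}{\det(sI-A_{\rm cl})},$$
and both $A-BL$ and $A_{\rm cl}$ are Hurwitz. So $\det\mathcal M/\det V$ is rational, has no poles in the closed right half-plane, and tends to one at infinity. By the maximum principle, its modulus is at most one for all real $s>0$.

As $s\to\infty$, the matrix $\mathcal M(s)-I$ is $O(1/s)$ and has zero trace. Thus,
$$\det\mathcal M(s)=1+O(s^{-2}),\qquad\det V(s)=1+\frac{\operatorname{tr}(L-K)B}{s}+O(s^{-2}).$$
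It follows that $\operatorname{tr}S_0(\Pi_1-P)=\operatorname{tr}(L-K)B\ge0$. ∎

*Proof of Corollary 5.* For $A=0$, we have $\Pi=\Pi_1/\sqrt N$, so the bound follows from Theorem 4.

For tightness, take $S_0\succ0$ and $P_i=k_iS_0^{-1}$, with $k_1=1$ and $k_i=\varepsilon$ for $i>1$. Let $k=\sum_ik_i$. These matrices form an equilibrium for $Q_i=(2kk_i-k_i^2)S_0^{-1}\succ0$. The cost ratio is $\sqrt N\,k/(2k^2-\sum_ik_i^2)^{1/2}$, which tends to $\sqrt N$ as $\varepsilon\to0$. ∎

### D. Proofs for the unmatched setting

*Proof of Theorem 6.* We divide the proof into three steps.

*Step 1: sufficiency and part (b).* If all ranges coincide, then $\kappa$ and $\omega$ are finite. By (16),
$$\langle\operatorname{tr}WP\rangle\le\beta\kappa\langle\operatorname{tr}S\Pi\rangle\le\kappa\frac\beta\alpha\langle\operatorname{tr}W\Pi\rangle.$$
Together with (13), this proves (b) and the sufficiency in (a).

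*Step 2: necessity.* Suppose that $\rho=\rho_T(W)<\infty$. By (13), $\kappa<\infty$, so all $S_i$ have the same kernel as $S$. We show that $\ker W=\ker S$ by applying (14) to $q_{1,2}=v\pm cz$.

Suppose first that $Sz=0$ and $Wz\ne0$ for some $z$. Choose any $v$ with $Sv\ne0$. Then $\theta_1=\theta_2=1$ and $y=2v$ for every $c$. The right-hand side of (14) does not depend on $c$, while the left-hand side grows like $c^2$. This is a contradiction.

Suppose next that $Wv=0$ and $Sv\ne0$ for some $v$. Choose any $z$ with $Wz\ne0$. As $c\to0$, we have $\theta_i=1+O(c)$, so
$$y=(\theta_1+\theta_2)v+c(\theta_1-\theta_2)z=(\theta_1+\theta_2)v+O(c^2)z.$$
The right-hand side of (14) is then $O(c^4)$, while the left-hand side is at least a positive multiple of $c^2$. This is again a contradiction. Hence, $\ker W=\ker S$, and all ranges coincide.

*Step 3: part (c).* Let $S_i=S_0$, so that $\kappa=N$. The case $\omega=1$ follows from (b). Otherwise, diagonalize $W$ and $S_0$ simultaneously on their common range. This gives $S_0$-orthonormal vectors $v,z$ with $z^\top Wz=\omega\,v^\top Wv>0$.

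For $q_{1,2}=v\pm cz$ and $c^2<1/3$, we have $\theta_1^2=\theta_2^2=(1-c^2)/(1+c^2)>\frac12$, and $y$ is a multiple of $v$. Inequality (14) becomes
$$\frac{2(1+c^2\omega)}{1+c^2}\le\frac\rho N\Big(1+2\,\frac{1-c^2}{1+c^2}\Big).$$
Letting $c^2\uparrow1/3$ gives $\rho\ge N(\omega+3)/4$. ∎

*Proof of Corollary 7.* Apply Theorem 6 with $W=x_0x_0^\top$. If all ranges equal $\operatorname{span}\{x_0\}$, then $\omega=1$. ∎

*Proof of Proposition 8.* The bound $\Pi\preceq P$ holds by optimality of the planner. For the upper bound, let $E_i=P-P_i$. Summing (3) gives
$$A^\top P+PA+Q-PSP+C=0,$$
with $C$ as in (15). Since $E_i^{1/2}S_iE_i^{1/2}\preceq(\operatorname{tr}S_iE_i)I$ and $E_i\preceq P$, we have $C\preceq(\sum_i\operatorname{tr}S_iE_i)P$. By (7) and Theorem 1,
$$\sum_i\operatorname{tr}S_iE_i=\sum_i\operatorname{tr}(S-S_i)P_i\le(\kappa-1)\sum_i\operatorname{tr}S_iP_i\le\tau.$$
Thus, $C\preceq\tau P$.

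Let $\Delta=\Pi_\tau-P$ and $\tilde A=A+\frac\tau2I-S\Pi_\tau$, which is Hurwitz. Subtracting the equations for $\Pi_\tau$ and $P$ yields
$$\tilde A^\top\Delta+\Delta\tilde A=-\Delta S\Delta-(\tau P-C)\preceq0.$$
Hence, $\Delta\succeq0$. ∎
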